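\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{Span}

\title{A Short Proof of Combinatorial Bounds for List Recovery\\ via Supermodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
List recovery asks how many codewords can agree, on a given fraction of
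coordinates, with a table that offers $\ell$ symbols per coordinate. Brakensiek,
Chen, Dhar, and Zhang (STOC 2026) proved that at rate $R$ and agreement $R+\eps$
the answer is at most $(\ell/(R+\eps))^{O(1+R/\eps)}$ for folded Reed--Solomon,
univariate multiplicity, random linear, and random Reed--Solomon codes. Their
proof combines subspace designs with a discrete Brascamp--Lieb inequality, two
interpolation theorems, and two transfer theorems.

We give a short proof from first principles, with list size
$(\ell/(R+\eps))^{2+2R/\eps}$ for all four families. The main step is an
inequality for supermodular functions on the partitions of the list, proved by a
one-paragraph induction.
\end{abstract}

\section{Introduction}

In list recovery, a decoder receives several candidates for each symbol of a
codeword, and on some coordinates all of the candidates are wrong. The input is a
\emph{table} $S=(S_1,\dots,S_n)$ of subsets of the alphabet, each of size at most
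$\ell$. The \emph{agreement} of a codeword $c$ with $S$ is the fraction of indices
$i$ with $c_i\in S_i$. A code is \emph{$(\rho,\ell,L)$ list-recoverable} if no
table has agreement at least $1-\rho$ with more than $L$ codewords. For codes of
rate $R$, capacity is at $\rho=1-R$, and the question is how small $L$ can be at
radius $1-R-\eps$.

\paragraph{List Recovery for Structured Codes.}
Linear codes need $L\ge\ell^{\Omega(R/\eps)}$~\cite{CZ25,LMS25,LS25}. For folded
Reed--Solomon (RS) and multiplicity codes, the works~\cite{GW13,KRSW23,Tam24} led
to $L\le(\ell/\eps)^{O((1+\log\ell)/\eps)}$. Brakensiek, Chen, Dhar, and
Zhang~\cite{BCDZ26} then obtained the nearly optimal bound
$(\ell/(R+\eps))^{O(1+R/\eps)}$ for the four families defined next. In each of
them, the messages form a $k$-dimensional space and the rate is $R=k/(sn)$, with
$s=1$ for the random codes.

\begin{definition}[Explicit codes]\label{def:explicit}
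Messages are polynomials $f\in\F_q[z]$ of degree less than $k$. Fix
$\beta_1,\dots,\beta_n\in\F_q$.
\begin{itemize}
\item The \emph{$s$-folded RS code} has $i$th symbol
$(f(\gamma^j\beta_i))_{0\le j<s}$. Here $q>k$, the element $\gamma$ generates
$\F_q^\times$, and the $sn$ points $\gamma^j\beta_i$ are distinct.
\item The \emph{$s$-order multiplicity code} has as $i$th symbol the Hasse
derivatives $(f^{(j)}(\beta_i))_{0\le j<s}$. Here $q\ge k$ is prime and the
$\beta_i$ are distinct.
\end{itemize}
\end{definition}

\begin{definition}[Random codes]
The symbols of a \emph{random linear code} are $n$ independent uniform linear
functionals on $\F_q^k$. A \emph{random RS code} evaluates polynomials of degree
less than $k$ at uniform points $\beta_1,\dots,\beta_n\in\F_q$, drawn either with
or without replacement.
\end{definition}

\paragraph{The Known Proof.}
Chen and Zhang~\cite{CZ25} derived optimal list decoding from the subspace design
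property of~\cite{GK16}. The insight of~\cite{BCDZ26} is that this property is the
hypothesis of the discrete Brascamp--Lieb inequality~\cite{CDKSY13,CC09}, which
can then be applied to a uniformly random member of the list. They prove that
inequality by a double induction, which splits the distribution between a critical
subspace and its quotient and perturbs the weights when no proper critical subspace
exists. Another known proof uses a doubling argument to identify an extremal
distribution (see~\cite[Lemma~5]{Sun26}). The later treatments of the list size
bound that we know of, such as~\cite{GG25,GGH26,JM26}, also rest on the
Brascamp--Lieb inequality.

\subsection{Our Results}

We reprove the main theorem of~\cite{BCDZ26} in the following form. (If
$R+\eps>1$, the radius is negative and there is nothing to prove.)

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\ell\ge2$ and $R,\eps\in(0,1)$ with $R+\eps\le1$, and put
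$L=\bigl(\frac{\ell}{R+\eps}\bigr)^{2+2R/\eps}$. At rate $R$, each code below is
$(1-R-\eps,\ell,L)$ list-recoverable.
\begin{itemize}
\item Every $s$-folded RS code and every $s$-order multiplicity code with
$s\ge4\ell/\eps^2$ \emph{(Corollary~\ref{cor:explicit})}.
\item With probability $1-o_n(1)$, a random linear code with
$q\ge L^{10(1+R/\eps)}$ \emph{(Corollary~\ref{cor:rlc})}.
\item With probability $1-o_n(1)$, a random RS code with $q\ge cn$, where $c$
depends only on $\ell,R,\eps$ \emph{(Corollary~\ref{cor:rs})}.
\end{itemize}
\end{theorem}

This implies the original statement. That statement asks for $s\ge16\ell/\eps^2$ or
$s\ge32\ell/\eps^2$ in the explicit cases. For random linear codes it asks for
$q\ge\ell^{L'/\eps}$, where $L'=(\ell/(R+\eps))^{O(1+R/\eps)}$ is the list size.
Taking $L'=L^3$ gives $q\ge L^{10/\eps}\ge L^{10(1+R/\eps)}$, since $L\ge4$. Our
contribution is the proof rather than the parameters. In particular, an alphabet
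size polynomial in $\ell$ for random linear codes is already recorded
in~\cite[Table~1]{BCC26}.

\subsection{Technical Overview}

Each coordinate partitions the list according to the symbol seen there. We attach
two numbers to a partition: the entropy $h$ that remains in a random member of the
list once its block is known, and the rank $r$ of the differences within blocks.
High agreement makes $h$ large on the coordinate partitions, while the code keeps
$r$ small. Measuring the list by entropy is the idea of~\cite{BCDZ26}. What is new
here is how $h$ is compared with $r$.

Both $h$ and $-r$ are supermodular, so $h$ stays supermodular when we subtract a
nonnegative multiple of $r$. We subtract until the maximum is also attained at a
partition of smaller rank, and repeat (Lemma~\ref{lem:key}). Only the function and
the partitions change. There are no quotient spaces, no decomposition of the
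distribution, and no perturbation of weights. Subtracting a multiple of the rank
until a tie occurs is a classical device, familiar from principal
partitions~\cite{Fuj05} and Harder--Narasimhan filtrations
(see~\cite[Section~1.3]{BS21}).

One application of Jensen's inequality then shows that a long list has a set of
differences that vanish too often (Theorem~\ref{thm:dense}). We rule out such sets
directly in each family of codes. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & In~\cite{BCDZ26} & Here\\ \hline\hline
Rank versus entropy & Brascamp--Lieb inequality & Lemma~\ref{lem:key}\\ \hline
Solving for $L$ & Lambert $W$ estimates & Jensen's inequality\\ \hline
Small $s$ & Interpolation theorems~\cite{GW13,KRSW23} & Rank count from~\cite{GG25}\\ \hline
Random linear codes & Transfer theorem~\cite{BCDZ25} & Union bound\\ \hline
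Random RS codes & Transfer theorem~\cite{LMS25} & Evaluation at folded points\\ \hline
\end{tabular}
\caption{Both proofs also use the subspace design bound of~\cite{GK16}. That bound
and every entry of the last column are proved below.}\label{tab:compare}
\end{table}

\subsection{Open Questions}

\begin{enumerate}
\item The exact trade-off conjectured in~\cite{CZ25} remains open in general for
$\rho>0$ (see~\cite{CCSZ26}). Lemma~\ref{lem:key} allows any supermodular function.
Does some choice other than entropy come closer?
\item Our constant $c$ for random RS codes is doubly exponential in $L^2$. Can an
equally short argument give a reasonable constant?
\end{enumerate}

\subsection*{Organization}

Section~\ref{sec:prelim} recalls standard facts, and Section~\ref{sec:key} proves
the supermodular inequality. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:BL}, which is not needed for the theorem, obtains the
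Brascamp--Lieb inequality as a by-product.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\pi_i:\F_q^k\to\F_q^s$ for the linear map that sends a message to its
$i$th symbol, and $K_i=\ker\pi_i$. The agreement of a message is that of its
codeword, and it suffices to bound the number of messages of high agreement. The
rank of a set of vectors is the dimension of its span.

\subsection{Subspace Designs}

The next bound is due to Guruswami and Kopparty. We recall their Wronskian argument
for completeness.

\begin{theorem}[\cite{GK16}]\label{thm:GK}
For either code of Definition~\ref{def:explicit}, every space $U$ of messages of
dimension $u\le s$ satisfies
\[
\sum_{i=1}^n\dim(U\cap K_i)\le\frac{u(k-1)}{s-u+1}.
\]
\end{theorem}

\begin{proof}
Let $\partial_bf$ mean $f(\gamma^bz)$ for folded codes and $f^{(b)}(z)$ for
multiplicity codes. For a basis $f_1,\dots,f_u$ of $U$, let
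$W=\det(\partial_bf_a)_{1\le a\le u,\,0\le b<u}$. Then $\deg W\le u(k-1)$, and a
change of basis only rescales $W$. For a monic basis with distinct degrees $d_a$,
the top coefficient of $W$ is $\det(\gamma^{bd_a})$, respectively
$\det\bigl(\binom{d_a}{b}\bigr)$. Up to a nonzero factor, this is a Vandermonde
determinant in distinct elements of $\F_q$, so $W\ne0$.

Now use a basis that extends a basis of $U\cap K_i$. The row of each $f_a\in K_i$
is divisible by $m_i=\prod_{j=0}^{s-u}(z-\gamma^j\beta_i)$, respectively
$m_i=(z-\beta_i)^{s-u+1}$. The $m_i$ are pairwise coprime, so
$\prod_im_i^{\dim(U\cap K_i)}$ divides $W$. Compare degrees.
\end{proof}

\subsection{Partitions and Entropy}

Fix a finite nonempty set $E$ of vectors. For partitions $P,Q$ of $E$, let
$P\wedge Q$ be their coarsest common refinement and $P\vee Q$ their finest common
coarsening. Let $\bot$ be the partition into singletons. A real function $f$ on the
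partitions of $E$ is \emph{supermodular} if
\[
f(P)+f(Q)\le f(P\wedge Q)+f(P\vee Q)\qquad\text{for all }P,Q.
\]
Let $D(P)=\{x-y: x,y\text{ lie in the same block of }P\}$, and define
\[
r(P)=\rank D(P),\qquad h(P)=\frac1{|E|}\sum_{B\in P}|B|\log|B|.
\]
Refining a partition cannot increase $r$, and $r(P)=0$ exactly when $P=\bot$. Also
$h(\bot)=0$ and $\max h=\log|E|$.

\begin{proposition}\label{prop:super}
The functions $-r$ and $h$ are supermodular.
\end{proposition}

\begin{proof}
Let $U$ and $U'$ be the spans of $D(P)$ and $D(Q)$. Then
$D(P\wedge Q)\subseteq U\cap U'$, and $D(P\vee Q)\subseteq U+U'$ by telescoping.
Taking dimensions gives the claim for $-r$.

Let $X$ be uniform on $E$ and let $P(X)$ be its block in $P$. Then
$h(P)=H(X)-H(P(X))$, where $H$ is Shannon entropy. Each of $Y=P(X)$ and $Z=Q(X)$
determines $J=(P\vee Q)(X)$. Hence subadditivity,
$H(Y,Z\mid J)\le H(Y\mid J)+H(Z\mid J)$, reads $H(Y,Z)+H(J)\le H(Y)+H(Z)$. Since
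$H(Y,Z)=H((P\wedge Q)(X))$, this is the claim for $h$.
\end{proof}

\section{A Supermodular Inequality}\label{sec:key}

Call a random partition $\bP$ of $E$ \emph{$\tau$-sparse} if
$\Ex\,r(\bP\wedge Q)\le\tau\,r(Q)$ for every partition $Q$ of $E$.

\begin{lemma}\label{lem:key}
If $\bP$ is $\tau$-sparse and $f$ is supermodular with $f(\bot)=0$, then
$\Ex f(\bP)\le\tau\max f$.
\end{lemma}

\begin{proof}
Let $T$ maximize $f$. We induct on $r(T)$, for all $f$ and $\bP$ at once. If
$r(T)=0$, then $T=\bot$ and $\max f=0$, so the claim holds. Otherwise put
\[
g=f-\lambda r,\qquad\text{where}\qquad
\lambda=\min_{Q:\ r(Q)<r(T)}\frac{f(T)-f(Q)}{r(T)-r(Q)}\ \ge 0.
\]
By this choice, $T$ maximizes $g$, and so does a partition of smaller rank. The
function $g$ is supermodular with $g(\bot)=0$, and $\bP\wedge T$ is $\tau$-sparse
because it refines $\bP$. So $\Ex\,g(\bP\wedge T)\le\tau g(T)$ by induction.
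Moreover, $f(\bP)\le f(\bP\wedge T)$ by supermodularity, since
$f(\bP\vee T)\le f(T)$. Therefore
\[
\Ex f(\bP)\le\Ex\,g(\bP\wedge T)+\lambda\,\Ex\,r(\bP\wedge T)
\le\tau g(T)+\lambda\tau\,r(T)=\tau f(T).\qedhere
\]
\end{proof}

\section{List Size Bound}\label{sec:main}

Call a set $D$ of messages \emph{$\tau$-dense} if
\[
\sum_{i=1}^n\rank(D\cap K_i)>\tau n\rank D.
\]
The following theorem holds for arbitrary linear maps $\pi_1,\dots,\pi_n$.

\begin{theorem}\label{thm:dense}
Let $0<\tau<\alpha\le1$. Let $E$ be a set of
$N>(\ell/\alpha)^{\alpha/(\alpha-\tau)}$ messages whose average agreement with some
table is at least $\alpha$. Then $E-E$ contains a $\tau$-dense set.
\end{theorem}

\begin{proof}
Let $P_i$ partition $E$ by the value of $\pi_i$. Over all $i$, consider the blocks
of $P_i$ whose value lies in $S_i$. There are at most $\ell n$ of them, and their
sizes sum to $aNn$, where $a\ge\alpha$ is the average agreement. The other blocks
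contribute nonnegatively to $h$, so Jensen's inequality for $t\log t$ gives
\[
\frac1n\sum_{i=1}^nh(P_i)\ \ge\ a\log\frac{aN}{\ell}\ \ge\
\alpha\log\frac{\alpha N}{\ell}\ >\ \tau\log N=\tau\max h.
\]
The last two inequalities follow from the hypothesis on $N$. By
Lemma~\ref{lem:key}, a uniformly random $P_i$ is not $\tau$-sparse. Thus
$\sum_ir(P_i\wedge Q)>\tau n\,r(Q)$ for some $Q$. Since
$D(P_i\wedge Q)\subseteq D(Q)\cap K_i$, the set $D(Q)$ is $\tau$-dense.
\end{proof}

For the three corollaries, take $\ell,R,\eps,L$ as in Theorem~\ref{thm:main} and
set
\[
\alpha=R+\eps,\qquad\tau=R+\eps/2,\qquad N=\lfloor L\rfloor+1.
\]
Then $L=(\ell/\alpha)^{\alpha/(\alpha-\tau)}$. So a code that is not
$(1-R-\eps,\ell,L)$ list-recoverable has a set $E$ of $N$ messages, each with
agreement at least $\alpha$ with a common table, and a $\tau$-dense set
$D\subseteq E-E$. Note that $|D|\le N^2$ and $1\le\rank D<N$. We will twice use
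the fact that $R/(1-\eta)\le R+\eta$ for $0\le\eta\le1-R$.

We begin with the explicit codes. The bound on $\rank E$ in the next proof follows
an argument of Goyal and Guruswami~\cite{GG25}.

\begin{corollary}\label{cor:explicit}
If $s\ge4\ell/\eps^2$, then $s$-folded RS codes and $s$-order multiplicity codes of
rate $R$ are $(1-R-\eps,\ell,L)$ list-recoverable.
\end{corollary}

\begin{proof}
Let $d=\lfloor2\ell/\eps\rfloor+1$, so $d-1\le\eps s/2$. By Theorem~\ref{thm:GK},
every space $U$ of dimension at most $d$ satisfies
\begin{equation}\label{eq:design}
\sum_i\dim(U\cap K_i)\le\frac{Rn}{1-\eps/2}\dim U\le\tau n\dim U.
\end{equation}
Suppose that $E$ and $D$ exist as above. The span of $D$ violates~\eqref{eq:design},
so $\rank E\ge\rank D>d$. Let $U$ be spanned by $d$ independent members of $E$. If
$\pi_i$ maps $a_i$ of them into $S_i$, then it maps their span into a space of
dimension at most $\ell$, so $\dim(U\cap K_i)\ge a_i-\ell$. Summing over $i$ and
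using~\eqref{eq:design} gives $\alpha d-\ell\le\tau d$. Hence $d\le2\ell/\eps$, a
contradiction.
\end{proof}

For random linear codes, a union bound excludes all small dense sets.

\begin{corollary}\label{cor:rlc}
If $q\ge L^{10(1+R/\eps)}$, then a random linear code of rate $R$ is
$(1-R-\eps,\ell,L)$ list-recoverable with probability $1-o_n(1)$.
\end{corollary}

\begin{proof}
Fix a set $D$ of size at most $N^2$ and rank $u\ge1$, and let
$m=\lceil\tau nu\rceil$. If $D$ is $\tau$-dense, then $\pi_i(v)=0$ for some $m$
pairs $(i,v)\in[n]\times D$ in which the vectors paired with each $i$ are linearly
independent. This has probability at most
\[
\binom{nN^2}{m}q^{-m}\le\Bigl(\frac{eN^2}{\tau q}\Bigr)^m
\le\Bigl(\frac{L^4}{q}\Bigr)^{\tau nu}\le q^{-(R+\eps/10)nu}.
\]
Here $eN^2/\tau\le L^4\le q$ because $L\ge4$ and $1/\tau\le2/\alpha\le\sqrt L$, and
the last step uses $L^{4\tau}\le q^{2\eps/5}$. There are at most $q^{(k+N^2)u}$ such
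sets $D$: choose a basis of the span, and then the coordinates of the elements.
Since $k=Rn$, the failure probability is at most
$\sum_{u\ge1}q^{(N^2-\eps n/10)u}=o_n(1)$.
\end{proof}

At this point one could finish as in~\cite{BCDZ26}, by quoting the transfer theorem
of~\cite{LMS25} from random linear codes to random RS codes. We show that it too
can be avoided. A dense set gives a nonzero solution of a linear system, and
Theorem~\ref{thm:GK} says that this system has none when the evaluation points are
those of a folded code. Hence some minor is a nonzero polynomial in the points. The
union bound over profiles is modeled on~\cite{LMS25}. The replacement of unlucky
points by spare ones comes from~\cite{GZ23,AGL24}, and folded codes stand in for
generic ones in a related way in~\cite{BCDZ25}.

\begin{corollary}\label{cor:rs}
Let $M=2^{N^2}$ and $c=2N(4M)^{16M/\eps}$. If $q\ge cn$, then a random RS code of
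rate $R$ is $(1-R-\eps,\ell,L)$ list-recoverable with probability $1-o_n(1)$.
\end{corollary}

\begin{proof}
A \emph{profile} is a sequence $A_1,\dots,A_n$ of subspaces of $\F_q^u$, for some
$1\le u\le N$, that has at most $M$ distinct entries and satisfies
\begin{equation}\label{eq:profile}
\sum_i\dim\psi(A_i)>\tau n\rank\psi
\qquad\text{for every nonzero linear map $\psi$ on $\F_q^u$.}
\end{equation}
There are at most $Nq^CM^n$ profiles, where $C=N^2M$. A profile is \emph{realized}
if some nonzero linear map $\psi$ from $\F_q^u$ to the message space has
$\psi(A_i)\subseteq K_i$ for all $i$.

\emph{Step 1: a dense set gives a realized profile.} Let $D$ be $\tau$-dense with
$|D|\le N^2$ and $\rank D\le N$. The spaces $V_i=\Span(D\cap K_i)$ take at most $M$
values. Choose a minimal subspace $U\subseteq\Span D$ with
$\sum_i\dim(U\cap V_i)>\tau n\dim U$. Identify $U$ with $\F_q^u$ and put
$A_i=U\cap V_i$. For $\psi\ne0$, minimality gives
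$\sum_i\dim(A_i\cap\ker\psi)\le\tau n\dim\ker\psi$, and subtracting
yields~\eqref{eq:profile}. The inclusion of $U$ realizes this profile.

\emph{Step 2: a nonzero minor.} Fix any profile, and sort the indices into classes
by the value of $A_i$. Let $s=\lceil4N/\eps\rceil$ and $t=\lceil\eps n/(8M)\rceil$.
In each class, set aside $t$ indices (or all, if there are fewer), and form as many
disjoint groups of size $s$ as possible from the rest. The union $I$ of the groups
misses at most $M(t+s)\le\eps n/4$ indices when $n$ is large.

Fix one basis of $A_i$ for each class, and consider the equations
\begin{equation}\label{eq:system}
\psi(v)(Y_i)=0\qquad\text{for $i\in I$ and $v$ in the basis of $A_i$.}
\end{equation}
They are linear in the $uk$ coefficients of $\psi$. Give the variables $Y_i$ the
values $1,\gamma,\gamma^2,\dots$, group after group, where $\gamma$ generates
$\F_q^\times$. The groups are now the coordinates of an $s$-folded RS code. If a
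solution $\psi$ had rank $w\ge1$, then Theorem~\ref{thm:GK} applied to its image
would give
\[
\sum_{i=1}^n\dim\psi(A_i)\le s\cdot\frac{wk}{s-w+1}+\frac{\eps n}{4}\,w
\le\Bigl(\frac{R}{1-\eps/4}+\frac\eps4\Bigr)nw\le\tau nw,
\]
contrary to~\eqref{eq:profile}. So some $uk\times uk$ minor $\Delta$
of~\eqref{eq:system} is a nonzero polynomial in $(Y_i)_{i\in I}$. Each variable
occurs in at most $N$ rows, so $\Delta$ has degree at most $Nn$ in each variable.

\emph{Step 3: substituting the random points.} Treat the variables $Y_i$ in turn.
Reveal a new point $\beta_j$ with $j$ in the class of $i$, and substitute it for
$Y_i$. If this would make the remaining polynomial identically zero, discard
$\beta_j$ instead and try again. At most $Nn$ values cause such a failure, so given
the past, a trial fails with probability at most $Nn/(q-n)\le\delta:=2Nn/q$.

Unless $t$ trials fail, no class runs out of points and we end with a nonzero value
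of $\Delta$. In that case the constraints at the retained points force $\psi=0$.
There are at most $n$ trials, so the profile is realized with probability at most
$2^n\delta^t$. For large $n$ we have $t-C\ge\eps n/(16M)$, and hence
$\delta^{t-C}\le(4M)^{-n}$ by the choice of $c$. The probability that some profile
is realized is therefore at most
\[
Nq^C(2M)^n\delta^t=N(2Nn)^C(2M)^n\delta^{t-C}\le N(2Nn)^C\,2^{-n}=o_n(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The average-radius and zero-error results of~\cite{BCDZ26} also follow.
Theorem~\ref{thm:dense} uses only the average agreement, so
Corollaries~\ref{cor:rlc} and~\ref{cor:rs} hold in the average-radius sense. So
does Corollary~\ref{cor:explicit} when $s\ge L(1+2R/\eps)$,
because~\eqref{eq:design} then holds up to dimension $L$ and excludes $D$ at once.
For zero error, take $\alpha=1$ and any $\tau\in(R,1)$ in Theorem~\ref{thm:dense}.
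With Theorem~\ref{thm:GK}, this shows that the explicit codes are
$(0,\ell,\ell^{1/(1-\tau)})$ list-recoverable for large $s$.
\end{remark}

\section{Recovering the Brascamp--Lieb Inequality}\label{sec:BL}

Lemma~\ref{lem:key} also gives a short proof of the inequality that it replaced.

\begin{theorem}[{\cite{CDKSY13,CC09}, in the form used in~\cite{BCDZ26}}]
Let $\pi_1,\dots,\pi_n$ be linear maps on a finite vector space $V$, and let
$s_1,\dots,s_n\ge0$. If $\dim U\le\sum_is_i\dim\pi_i(U)$ for every subspace $U$,
then $H(X)\le\sum_is_iH(\pi_i(X))$ for every $V$-valued random variable $X$.
\end{theorem}

\begin{proof}
We may assume $V\ne0$, so that $\sigma=\sum_is_i\ge1$. Choose $i$ with probability
$s_i/\sigma$, and let $\bP$ partition $E=V$ by the value of $\pi_i$. For
$U=\Span D(Q)$, the hypothesis gives
$\Ex\,r(\bP\wedge Q)\le\Ex\dim(U\cap\ker\pi_i)\le(1-1/\sigma)\,r(Q)$. The function
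$f(P)=H(X)-H(P(X))$ is supermodular, since the entropy inequality in
Proposition~\ref{prop:super} holds for any $X$. Lemma~\ref{lem:key} now gives
$H(X)-\frac1\sigma\sum_is_iH(\pi_i(X))\le(1-1/\sigma)H(X)$, which is the claim.
\end{proof}

\end{document}
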